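\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\mathcal{O}^+_{2\Z}}
\newcommand{\hA}{\mathcal{A}(\Gamma)\hat{\otimes}_{\Z}\mathcal{E}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The cluster structure of category $\cO^+$]
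{Leading monomials and the cluster structure of category $\cO^+$
for Borel subalgebras of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hernandez and Leclerc, a category $\Op$ of modules over the Borel
subalgebra of an untwisted quantum affine algebra is monoidal, and its Grothendieck ring
is a completed cluster algebra of infinite rank. We give a short proof, uniform in all types.
It rests on one finite sequence of mutations, along which only leading monomials are computed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an untwisted quantum affine algebra $U_q(\g)$, with $q$ not a root of unity, and its Borel
subalgebra $U_q(\bo)$. The category $\cO$ of Hernandez and Jimbo \cite{HJ} contains the
finite-dimensional $U_q(\g)$-modules and the prefundamental modules $L^\pm_{i,c}$.
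Hernandez and Leclerc \cite{HL2} singled out a subcategory $\Op$ and identified its Grothendieck
ring with a completion of the cluster algebra $\A(\Gamma)$ of a doubly infinite quiver. The
positive prefundamental modules give the initial seed (Theorem~\ref{main} below).

\medskip

The proof in \cite{HL2} treats the two inclusions by different methods. For one of them it imports from
\cite{HL1} the realization of Kirillov--Reshetikhin modules as cluster variables, which depends on
$T$-systems. For the other it constructs a duality with a category $\cO^-$, replaces prefundamental
modules by long Kirillov--Reshetikhin modules, applies the isomorphism theorem of \cite{HL1}, and passes
to a limit. Later work has extended the picture to shifted quantum affine algebras
\cite{GHL1,GHL2}, and has given it geometric models in simply-laced types \cite{FL,KLLPW}.

\medskip

In this paper both inclusions come from a single computation. We mutate a finite part of $\Gamma$ one
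column at a time and record the leading monomials (Proposition~\ref{sweep}). The first column is
enough to show that the maximal monomials of an element of $\A(\Gamma)$ are dominant
(Proposition~\ref{key} and Corollary~\ref{dom}). The last variable of the sequence is then forced to be a
fundamental $q$-character (Proposition~\ref{fund}). Proposition~\ref{key} also shows that tensor products of
fundamental and positive prefundamental modules lie in $\Op$, a point which is left implicit in
\cite[\S5.3]{HL2}. The theorem follows by triangularity.

Besides the basic properties of $\cO$, we use the Laurent phenomenon and the standard facts on
$q$-characters recalled in \S\ref{qchar} and \S\ref{secdom}, which are also used in \cite{HL1,HL2}.
We do not use the theorems proved in these two papers, nor $T$-systems, the duality, or the simplicity
of tensor products of prefundamental modules. We take no limits of modules.

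\medskip

Several ingredients are borrowed. The mutation sequence is a finite form of the one in \cite{HL1}, and is of the
kind introduced in \cite[\S13]{GLS}; see also \cite[\S8]{Q2} and \cite{KKN}. Following leading monomials
is the calculus of $g$-vectors and $c$-vectors of \cite{FZ4}, and the word ``pointed'' comes from \cite{Q1}.
Recognizing a $q$-character by its dominant monomials is the method of Frenkel and Mukhin \cite{FM}.
It is used in \cite[\S6.2]{HL2}, as is the removal of a frozen factor by non-divisibility.
Proposition~\ref{finite} is part of the classification of modules of finite type by Feigin, Jimbo, Miwa
and Mukhin \cite{FJMM}, and we reprove it. The step that we have not found elsewhere is
Proposition~\ref{key}, which reads dominance off the Laurent phenomenon in one well-chosen seed.

\medskip

Section~\ref{secrep} contains the background on $\cO$, and Section~\ref{secclus} the statement of the theorem.
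The mutation sequence is studied in Section~\ref{secmut} and applied to $\Op$ in Section~\ref{secO}.
Section~\ref{secproof} concludes the proof.

\section{Representations of Borel algebras}\label{secrep}

\subsection{Category $\cO$}

Let $(C_{i,j})_{i,j\in I}$ be the Cartan matrix of the underlying simple Lie algebra, and
$b_{ij}=d_iC_{i,j}$ its minimal symmetrization. If $i$ and $j$ are adjacent, then
$-b_{ij}=\max(d_i,d_j)$ is a multiple of both $d_i$ and $d_j$. We put $q_i=q^{d_i}$, and define rational powers of $q$ by
fixing a logarithm. The space $P_\Q$ of rational weights is ordered as usual: $\omega\le\lambda$ if
$\lambda-\omega$ is a sum of simple roots.

By an \emph{$\ell$-weight} we mean a tuple $\Psi=(\Psi_i(t))_{i\in I}$ of rational functions such that
$\Psi_i(0)=q_i^{\omega(\alpha_i^\vee)}$ for some $\omega\in P_\Q$. We call $\varpi(\Psi)=\omega$ its weight.
The $\ell$-weights form a multiplicative group. The constant one of weight $\omega$ is written $[\omega]$.
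For $c\in\C^*$, let $\Psi_{i,c}$ have $i$-th component $1-ct$ and all other components $1$, and put
\[
Y_{i,c}=[\omega_i]\,\frac{\Psi_{i,cq_i^{-1}}}{\Psi_{i,cq_i}},\qquad
A_{i,c}=[\alpha_i]\prod_{j\in I}\frac{\Psi_{j,cq^{-b_{ij}}}}{\Psi_{j,cq^{b_{ij}}}}.
\]
The $A_{i,c}$ are multiplicatively independent, even modulo constants.

The simple objects of $\cO$ are the modules $L(\Psi)$, where $\Psi$ is an $\ell$-weight, and $L(\Psi\Psi')$ is a
subquotient of $L(\Psi)\otimes L(\Psi')$ \cite{HJ}. The prefundamental modules are
$L^\pm_{i,c}=L(\Psi_{i,c}^{\pm1})$. An $\ell$-weight is \emph{positive} if it is a product of factors $[\omega]$,
$Y_{i,c}$ and $\Psi_{i,c}$.

\subsection{Countable sums}

Call a set of weights \emph{bounded} if it lies in a finite union of sets
$D(\lambda)=\{\omega\mid\omega\le\lambda\}$. Only finitely many elements of such a set lie above a given weight.
Let $\E_\ell$ be the ring of formal sums $\sum c_\Psi\Psi$, $c_\Psi\in\Z$, whose terms have a bounded set of
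weights, with finitely many terms of each weight. Sums of constant $\ell$-weights form a subring $\E$.

A term of $g\in\E_\ell$ is \emph{maximal} if $g$ has no term of greater weight. A countable family in
$\E_\ell$ is \emph{summable} if the set of all its weights is bounded, and each weight occurs in
finitely many members. This property depends only on the maximal terms of the members.

Let $\Lambda$ be a set of $\ell$-weights. Suppose that for each $\Psi\in\Lambda$ we are given
$F_\Psi\in\E_\ell$, equal to $\Psi$ plus terms of smaller weight. An \emph{$F$-series} is a sum
$\sum_{\Psi\in\Lambda}c_\Psi F_\Psi$ such that $\sum c_\Psi\Psi\in\E_\ell$.

\begin{lem}\label{tri}
{\rm(i)} The sums $\sum c_\Psi F_\Psi$ and $\sum c_\Psi\Psi$ have the same maximal terms.

{\rm(ii)} Let $H$ be a subgroup of $\E_\ell$ containing the $F_\Psi$. If all maximal terms of elements
of $H$ lie in $\Lambda$, then every element of $H$ is an $F$-series.
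\end{lem}

\begin{proof}
(i) The maximal terms of the second sum occur in the first with the same coefficients. Any other
term of either sum has smaller weight than one of these.

(ii) The weights of $g\in H$ lie in a finite union of sets $D(\lambda)$. List the elements of this union as
$\lambda_1,\lambda_2,\dots$, so that $\lambda_k>\lambda_l$ implies $k<l$. If $g$ has no term of weight
$\lambda_1,\dots,\lambda_{k-1}$, its terms of weight $\lambda_k$ are maximal. We remove them by
subtracting a finite combination of the $F_\Psi$, and repeat.
\end{proof}

\subsection{$q$-characters}\label{qchar}

The $q$-character $\chi_q(M)\in\E_\ell$ of $M\in\cO$ is the sum of its $\ell$-weights with
multiplicities, and $\chi_q(L(\Psi))$ is $\Psi$ plus terms of smaller weight. The map $\chi_q$ is an injective ring
morphism \cite{FR,HJ}. We use it to identify $K_0(\cO)$ with the ring of series in the
$\chi_q(L(\Psi))$. By Lemma~\ref{tri}(i), the countable sums of $K_0(\cO)$ are then the sums of summable families.

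\begin{thm}[{\cite[Theorems 4.1 and 5.1]{FM}}]\label{thFM}
Let $m$ be a product of factors $Y_{i,c}$. Then $m^{-1}\chi_q(L(m))$ is a polynomial in the
$A_{j,c}^{-1}$ with constant term $1$. For every $i\in I$,
\[
\chi_q(L(m))\in\Z\big[Y_{j,c}^{\pm1},\ Y_{i,c}(1+A_{i,cq_i}^{-1})\ \big|\ j\ne i,\ c\in\C^*\big].
\]
\end{thm}

\begin{thm}[\cite{HJ,FH}]\label{thpre}
We have $\chi_q(L^+_{i,c})=\Psi_{i,c}\,\chi_i$, where $\chi_i\in\E$ does not depend on $c$, and
\[
\chi_q(L^-_{i,c})\in\Psi_{i,c}^{-1}\big(1+A_{i,c}^{-1}\,\Z[[A_{j,c'}^{-1}]]_{j\in I,\,c'\in\C^*}\big).
\]
\end{thm}

The series $\chi_i$ is $1$ plus terms of smaller weight, so it is invertible.

\section{Cluster algebras}\label{secclus}

\subsection{An infinite rank cluster algebra}

Draw an arrow $(i,r)\to(j,r+b_{ij})$ in $I\times\Z$ whenever $b_{ij}\neq0$. Let $\Gamma$ be one of the two
connected components of this quiver. Its vertex set $V$ is obtained by prescribing the parity of $r$ for
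each $i$. For $v=(i,r)\in V$ put $v^\pm=(i,r\pm2d_i)$. The orbits of $v\mapsto v^+$ are the \emph{columns}.
There are finitely many of them.

Let $\A(\Gamma)$ be the cluster algebra with initial seed $((z_v)_{v\in V},\Gamma)$. Let $\M$ be the group of
Laurent monomials in the $z_v$, and $\R=\Z[\M]$. By the Laurent phenomenon \cite{FZ1}, an element of
$\A(\Gamma)$ is a Laurent polynomial in the variables of any seed. We embed $\R\otimes\E$ in $\E_\ell$ by
\[
z_{i,r}=\Big[-\frac{r}{2d_i}\,\omega_i\Big]\Psi_{i,q^r}.
\]
With this convention we have, for $v=(i,r)$,
\begin{equation}\label{YA}
Y_v:=Y_{i,q^{r+d_i}}=\frac{z_v}{z_{v^+}},\qquad
A_v:=A_{i,q^r}=\prod_{j\in I}\frac{z_{j,r-b_{ij}}}{z_{j,r+b_{ij}}}
=\frac{\prod_{w\to v}z_w}{\prod_{v\to w}z_w}.
\end{equation}

The completion $\hA\subset\E_\ell$ is the ring of sums of summable families of elements of
$\A(\Gamma)\otimes\E$.

\begin{rem}
This is the completion of \cite[\S4.1]{HL2}, where $z_{i,r}$ has the same weight as here. The absolute values
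in the convergence condition given there are to be taken term by term in Laurent expansions;
otherwise one could add infinitely many copies of $\Psi_{i,q^r}-\Psi_{i,q^{r+2}}$. Two sums are equal when
their expansions are, as in \cite[Remark 4.3(i)]{HL2}.
\end{rem}

\subsection{Main Theorem}

\begin{defi}
A module of $\cO$ belongs to $\Op$ if, for each of its simple constituents $L(\Psi)$, the $\ell$-weight $\Psi$ is positive
and the zeros and poles of each $\Psi_i$ lie in $\{q^r\mid(i,r)\in V\}$.
\end{defi}

\begin{thm}[{\cite[Theorem 4.2]{HL2}}]\label{main}
The category $\Op$ is monoidal. The assignment
\[
z_{i,r}\otimes\Big[\frac{r}{2d_i}\,\omega_i\Big]\longmapsto[L^+_{i,q^r}]\qquad((i,r)\in V)
\]
extends to an isomorphism of $\E$-algebras $\hA\to K_0(\Op)$, compatible with countable sums.
\end{thm}

\subsection{Dominant monomials}

Order $V$ by increasing \emph{height} $r+d_i$, breaking ties by a fixed order on $I$. Intervals of $V$ are
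finite, and we write $n-1$ for the predecessor of a vertex $n$. For $m\in\M$ let $\deg_v(m)$ be the exponent of $z_v$, and put
\[
p_v(m)=\deg_v(m)+\deg_{v^-}(m)+\deg_{v^{--}}(m)+\cdots .
\]
Thus $p_v(Y_w)=\delta_{v,w}$. Since the $p_v(m)$ determine $m$, we have for all large $n\in V$
\begin{equation}\label{fact}
m=\prod_{v\le n}Y_v^{p_v(m)}\prod_{v^-\le n<v}z_v^{p_v(m)}.
\end{equation}
We call $m$, and also each $[\omega]m$, \emph{dominant} if $p_v(m)\ge0$ for all $v$.

\begin{lem}\label{pos}
The module $L(\Psi)$ belongs to $\Op$ if and only if $\Psi=[\omega]m$ with $m\in\M$ dominant.
\end{lem}

\begin{proof}
As $V$ is stable under $r\mapsto-r$, the condition on zeros and poles means that $\Psi=[\omega]m$ with $m\in\M$.
If $m$ is dominant, $\Psi$ is positive by \eqref{fact}. Conversely, $p_{(i,r)}(m)$ is the sum of the orders of $\Psi_i$
at the points $q^{-r+2d_ik}$, $k\ge0$. This sum is defined and additive on all $\ell$-weights, and it is
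nonnegative on each $[\omega]$, $Y_{j,c}$ and $\Psi_{j,c}$.
\end{proof}

\section{Mutations along columns}\label{secmut}

\subsection{A sequence of mutations}

For $w,n\in V$, let $Y_{[w,n]}$ be the product of the $Y_v$ over the vertices $v$ in the column of $w$ with
$w\le v\le n$. Define $A_{[w,n]}$ in the same way. The next lemma contains all that we need about the
shape of $\Gamma$.

\begin{lem}\label{shape}
{\rm(i)} The monomial $A_v$ is $Y_{v^-}Y_v$ times a product of factors $Y_w^{-1}$, where $w$ lies in
another column and $v^-<w<v$.

{\rm(ii)} If $u\le n$ lie in the same column, then
\[
A_{[u,n]}=Y_{[u^-,n]}\,Y_{[u,n-1]}\prod_wY_{[w,n]}^{-e_w}\qquad\text{with } e_w\ge0,
\]
where $w$ runs over the vertices of the other columns with $u^-<w<n$.
\end{lem}

\begin{proof}
For $j$ adjacent to $i$ write $\beta=-b_{ij}$, so that $\beta<d_i+d_j$.

(i) Let $v=(i,r)$. In \eqref{YA} the factor $j=i$ is $Y_{v^-}Y_v$. The factor $z_{j,r+\beta}/z_{j,r-\beta}$ is a
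product of factors $Y_w^{-1}$ whose heights differ from $r$ by at most $\beta-d_j<d_i$. The heights of $v^-$ and
$v$ are $r-d_i$ and $r+d_i$.

(ii) By (i), $m=A_{[u,n]}$ is a Laurent monomial in the $Y_w$ with $u^-\le w\le n$. Comparing the values of all $p_v$, we get
$m=\prod_{u^-\le w\le n}Y_{[w,n]}^{\deg_w(m)}$. The column of $n$ contributes $z_{u^-}z_u/(z_nz_{n^+})$ to $m$, which gives the
first two factors. It remains to see that $\deg_w(m)\le0$ if $w<n$ lies in another column. Let $n=(i,r)$. A numerator
$z_{j,s+\beta}$ of $A_{(i,s)}$ cancels against a denominator of $A_{(i,s+2\beta)}$, unless $s+2\beta\ge r+2d_i$.
In that case its height is $s+\beta+d_j\ge r+2d_i+d_j-\beta>r+d_i$, so it lies beyond $n$.
\end{proof}

Fix vertices $a\le b$ and let $J=\{v\mid a\le v\le b\}$. An element of $\E_\ell$ is \emph{pointed} if it has the form
$m(1+h)$, where $m\in\M$ and $h$ is a power series without constant term in the $A_v^{-1}$, $v\in J$. Its
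\emph{leading monomial} is $\lt(m(1+h))=m$. Pointed elements form a group, and $\lt$ is a homomorphism.
A seed is \emph{pointed} if it is reached by mutations at vertices of $J$, its variables are pointed, and their leading monomials
form a basis of $\M$.

For a variable $x$ of such a seed, let $x_{\rm in}$ be the product of the sources of the arrows ending at $x$, and $x_{\rm out}$ the
product of the targets of the arrows leaving $x$. Put
\[
\hat y=x_{\rm in}/x_{\rm out},\qquad \eta(x)=\lt\hat y .
\]
Mutation replaces $x$ by $x^*=x_{\rm in}(1+\hat y^{-1})/x$ and inverts $\hat y$. The corresponding ratio for another variable $\xi$ is multiplied by
$(1+\hat y)^e$ if there are $e$ arrows $\xi\to x$, and by $(1+\hat y^{-1})^{-e}$ if there are $e$ arrows $x\to\xi$.
This is immediate from the rule of quiver mutation; see \cite[Proposition 3.9]{FZ4}.
Suppose that $x$ sits at a vertex of $J$ and that $\eta(x)$ is a nonempty product of factors $A_v$, $v\in J$. Then $1+\hat y^{-1}$ is pointed with leading
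monomial $1$. So the new seed is pointed, and
\begin{equation}\label{rule}
\lt x^*=\frac{\lt x_{\rm in}}{\lt x},\qquad \eta(x^*)=\eta(x)^{-1},\qquad
\eta(\xi)\ \text{ is multiplied by }\ \eta(x)^{\#\{\xi\to x\}}.
\end{equation}

The $z_w$ with $w>b$ belong to every pointed seed. We call the other variables \emph{inner}, and write $m\equiv m'$ if $m/m'$
involves only the $z_w$ with $w>b$. Since the leading monomials form a basis, the class of $\eta(x)$ modulo $\equiv$
determines the arrows between $x$ and the inner variables.

\begin{prop}\label{sweep}
For each $n\in J$ there is a pointed seed $\Sigma_n$ with variables $x_w$ $(a\le w\le n)$, sitting at
vertices of $J$, such that
\[
\lt x_w\equiv Y_{[w,n]},\qquad\text{and}\qquad \eta(x_w)=A_w\ \text{ if }w^-\ge a.
\]
The seed $\Sigma_b$ is the initial seed, with $x_w=z_w$. To obtain $\Sigma_{n-1}$ from $\Sigma_n$, one mutates $x_w$ for
$w=n,n^-,n^{--},\dots$ as long as $w^-\ge a$. The variable replacing $x_w$ is the variable $x_{w^-}$ of $\Sigma_{n-1}$.
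\end{prop}

\begin{proof}
The case $n=b$ follows from \eqref{YA}. Suppose that $\Sigma_n$ is given, with $n>a$. Let $v_0<\dots<v_s=n$ be the vertices $v$ in the column
of $n$ with $a\le v\le n$, and write $x_k$ for $x_{v_k}$. We mutate $x_s,\dots,x_1$ in turn. Call
$x'_{k-1}$ the variable replacing $x_k$, and put $x'_s=1$. We claim that, when $x_k$ is about to be mutated,
\[
\eta(x_k)=A_{[v_k,n]},\qquad \lt x'_k\equiv Y_{[v_k,n-1]},\qquad
\eta(x'_k)=A_{[v_{k+1},n]}^{-1}\ \text{ if }k<s.
\]
This holds for $k=s$. If it holds for some $k\ge1$, Lemma~\ref{shape}(ii) gives
\[
\eta(x_k)\equiv\lt\Big(x_{k-1}\,x'_k\prod_wx_w^{-e_w}\Big).
\]
So the only arrows from inner variables to $x_k$ are one from $x_{k-1}$ and, if $k<s$, one from $x'_k$.
By \eqref{rule},
\[
\lt x'_{k-1}\equiv\frac{Y_{[v_{k-1},n]}\,Y_{[v_k,n-1]}}{Y_{[v_k,n]}}=Y_{[v_{k-1},n-1]},
\qquad \eta(x'_{k-1})=A_{[v_k,n]}^{-1}.
\]
Moreover $\eta(x_{k-1})$ becomes $A_{[v_{k-1},n]}$ if $k>1$, and $\eta(x'_k)$ becomes $A_{v_k}$ if $k<s$. The value
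of $\eta$ on the other inner variables does not change. This proves the claim by descending induction. At the end,
$x'_0,\dots,x'_{s-1}$ and the $x_w$ of the other columns have the properties required for $n-1$.
\end{proof}

\begin{example}
Take $\g=\widehat{\mathfrak{sl}}_3$, $a=(1,-2)$ and $b=(2,3)$. We mutate at the vertices
$(2,3)$, $(2,1)$, $(1,2)$, $(1,0)$, $(2,3)$, $(1,2)$. The successive leading monomials are
\[
\frac{z_{2,1}z_{1,4}}{z_{2,3}},\quad \frac{z_{2,-1}z_{1,4}}{z_{2,3}},\quad \frac{z_{1,0}}{z_{1,2}},\quad
\frac{z_{1,-2}}{z_{1,2}},\quad \frac{z_{2,-1}}{z_{2,1}},\quad \frac{z_{1,-2}}{z_{1,0}}.
\]
The last variable is
\[
\frac{z_{1,-2}}{z_{1,0}}+\frac{z_{1,2}z_{2,-1}}{z_{1,0}z_{2,1}}+\frac{z_{2,3}}{z_{2,1}}=\chi_q(L(Y_{1,q^{-1}})).
\]
\end{example}

\subsection{Maximal monomials}\label{secdom}

Let $\U$ be the ring of those $f\in\R$ which are Laurent polynomials in every seed obtained from the initial one
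by mutations within a single column. It contains $\A(\Gamma)$.

Let $m$ be a product of factors $Y_v$, $v\in V$. Then $m^{-1}\chi_q(L(m))$ involves only the $A_v^{-1}$ with $v\in V$.
For a fundamental module this is read off the Frenkel--Mukhin algorithm \cite[\S5]{FM}, which
introduces $A_{i,cq_i}^{-1}$ only in the expansion of a monomial containing $Y_{i,c}$. In general, $L(m)$ is a
subquotient of a tensor product of fundamental modules.

\begin{lem}\label{inU}
If $m$ is a product of factors $Y_v$, then $\chi_q(L(m))\in\U$.
\end{lem}

\begin{proof}
Fix $i\in I$. In Theorem~\ref{thFM}, set equal to $1$ all the $Y_{j,c}$ which are not of the form $Y_v$.
We find that $\chi_q(L(m))$ is a polynomial in the $z_{j,s}^{\pm1}$ with $j\ne i$ and in the elements
\[
Y_{v^-}(1+A_v^{-1})=z_v^*\prod_{w\to v,\ w\ne v^-}z_w^{-1}\qquad(v=(i,r)\in V),
\]
where $z_v^*$ is obtained by mutating the initial seed at $v$. Thus it lies in $\A(\Gamma)[z_{j,s}^{-1}\mid j\ne i]$.
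Mutations at vertices $(i,r)$ do not affect the inverted variables.
\end{proof}

\begin{lem}\label{ord}
Let $z$ be a variable of a seed $\Sigma$. For a rational function written in the variables of $\Sigma$, let $\ord$ be its order of
vanishing along $z=0$. In any seed reached from $\Sigma$ without mutating $z$, all variables other than $z$ have order $0$.
\end{lem}

\begin{proof}
Cluster variables are quotients of polynomials with nonnegative coefficients, and for such quotients
$\ord(f+g)=\min(\ord f,\ord g)$. In an exchange relation $xx^*=x_{\rm in}+x_{\rm out}$, the variable $z$ occurs in at
most one of the two monomials. By induction the right-hand side has order $0$, and so does $x^*$.
\end{proof}

\begin{prop}\label{key}
Let $m$ be a maximal monomial of $f\in\U$, and let $a<b$ lie in the same column. Then $f$ contains a monomial
$m\mu$, where $\mu$ is a Laurent monomial in the $A_v$ with $a\le v\le b$, such that
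\[
\deg_a(\mu)\le p_b(m)-p_a(m).
\]
\end{prop}

\begin{proof}
Let $\Sigma=\Sigma_{b-1}$ be the seed of Proposition~\ref{sweep}, obtained by mutating at $b,b^-,\dots,a^+$. Put
\[
\pi=\deg_a+\deg_{a^+}+\dots+\deg_b .
\]
The new variables have leading monomials $\equiv z_w/z_b$, where $w$ is in the column of $b$ and $a\le w<b$. So $\pi$ vanishes on the leading monomials of
all variables of $\Sigma$ except $z_a$, where it takes the value $1$. Hence the exponent of $z_a$ in a Laurent monomial $X$
in the variables of $\Sigma$ is $\pi(\lt X)$.

Expand $f=\sum c_XX$ in $\Sigma$. The $\lt X$ are pairwise distinct, so by Lemma~\ref{tri}(i) we have $m=\lt X$ for some
$X$ with $c_X\ne0$. Let $G$ be the group generated by the $A_v$ with $a\le v\le b$, and put
\[
f_0=\sum_{\lt X\in mG}c_XX .
\]
Let $\ord$ be the order along $z_a=0$ in the seed $\Sigma$. We have just seen that $\ord f_0\le\pi(m)$.

Since each $X$ is pointed, $f_0$ is also the sum of those terms of $f\in\R$ which lie in $mG$. By Lemma~\ref{ord},
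$\ord z_v=0$ for all $v\ne a$, so a monomial $m\mu\in\M$ has order $\deg_a(m\mu)$. One of the monomials $m\mu$ of $f_0$ therefore
satisfies $\deg_a(m\mu)\le\pi(m)$. This is the required inequality.
\end{proof}

\begin{cor}\label{dom}
Every maximal monomial $m$ of an element $f\in\U$ is dominant.
\end{cor}

\begin{proof}
Given $b\in V$, choose $a<b$ in its column, smaller than the index of every variable occurring in $f$. In Proposition~\ref{key}
we then have $\deg_a(\mu)=p_a(m)=0$, whence $p_b(m)\ge0$.
\end{proof}

\subsection{Fundamental modules}

\begin{prop}\label{fund}
For every $a\in V$, the $q$-character $T=\chi_q(L(Y_a))$ is a cluster variable of $\A(\Gamma)$.
\end{prop}

\begin{proof}
Choose $b\ge a$ so large that $T/Y_a$ is a polynomial in the $A_v^{-1}$ with $v\le b$, and that $T$ involves no $z_w$ with $w>b$.
Let $x$ be the variable $x_a$ of the seed $\Sigma_a$. Then $\lt x=\zeta Y_a$ with $\zeta\equiv1$. By Lemma~\ref{ord},
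$x$ has order $0$ along each $z_w$ with $w>b$, in the initial seed. In particular $\zeta$ has no negative exponent, so
$f=x-\zeta T$ belongs to $\U$.

Every monomial of $f$ has the form $\zeta Y_a\mu$, where $\mu$ is a nonempty product of factors $A_v^{-1}$ with $v\le b$.
Among these factors, take $A_v^{-1}$ with $v$ largest and $A_w^{-1}$ with $w^-$ smallest. By Lemma~\ref{shape}(i), both
$p_v(\mu)$ and $p_{w^-}(\mu)$ are negative. As $w^-<v\le b$, the factor $\zeta$ changes neither of these numbers, and $Y_a$
changes at most one. So $f$ has no dominant monomial, and $f=0$ by Corollary~\ref{dom}.

Thus $x=\zeta T$. Taking orders along the $z_w$ with $w>b$, we get $\zeta=1$.
\end{proof}

\section{A property of the category $\Op$}\label{secO}

\begin{prop}\label{finite}
Let $m\in\M$. If $L(m)$ has finitely many $\ell$-weights up to constant factors, then $m$ is dominant.
\end{prop}

\begin{proof}
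We work with $\ell$-weights modulo constants. Let $\N$ be the free commutative monoid generated by the $A_{i,c}^{-1}$.
For $m'\in\M$, let $S(m')$ be the set of ratios $\Psi/m'$, where $\Psi$ is an $\ell$-weight of $L(m')$. Since $L(m'm'')$ is a
subquotient of $L(m')\otimes L(m'')$, and by Theorem~\ref{thpre},
\begin{equation}\label{S}
S(m'm'')\subset S(m')S(m''),\qquad S(z_w)=\{1\},\qquad S(z_w^{-1})\subset\{1\}\cup A_w^{-1}\N .
\end{equation}
In particular $S(m')\subset\N$ for all $m'$.

Fix $b\in V$. As $S(m)$ is finite, there is $a<b$ in the column of $b$ such that no $z_w$ with $w\le a$ occurs in $m$ or in an
element of $S(m)\cap\M$. Let $m_+$ be a product of high powers of variables $z_w$ with $w\le a$, one in each column, so that $mm_+$
is dominant. By \eqref{fact} we can write $mm_+=m_1m_-$, where $m_1$ is a product of factors $Y_v$, and $m_-$ is a product of
variables $z_w$ with $w>b$.

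By Lemma~\ref{inU}, Proposition~\ref{key} applies to $\chi_q(L(m_1))$. It gives $\mu\in S(m_1)$, involving only $A_v$ with $a\le v\le b$,
such that
\[
\deg_a(\mu)\le p_b(m_1)-p_a(m_1)=p_b(m).
\]
Now $S(m_1)\subset S(m)S(m_-^{-1})$ by \eqref{S}, and every element of $S(m_-^{-1})$ other than $1$ is divisible in $\N$ by some
$A_w^{-1}$ with $w>b$. Hence $\mu\in S(m)$. So $\deg_a(\mu)=0$ and $p_b(m)\ge0$.
\end{proof}

\section{Proof of the main Theorem}\label{secproof}

Let $\Lambda$ be the set of dominant $\ell$-weights $[\omega]m$, $m\in\M$. Using \eqref{fact}, write each $\Psi\in\Lambda$ as a product of
a constant, of factors $z_v$, and of factors $Y_v$. Let $E_\Psi$ be obtained from this product by replacing each $Y_v$ by
$\chi_q(L(Y_v))$. Let $M_\Psi$ be the tensor product of the simple modules attached to the factors, and $F_\Psi=\chi_q(M_\Psi)$.
Both $E_\Psi$ and $F_\Psi$ are equal to $\Psi$ plus terms of smaller weight.

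Consider the ring of elements of $\E_\ell$ whose terms all have the form $[\omega]m$ with $m\in\M$. The substitution
\[
\sigma\colon z_{i,r}\longmapsto\chi_i\,z_{i,r},
\]
applied term by term, is an $\E$-algebra automorphism of this ring. It preserves maximal terms, and both $\sigma$ and
$\sigma^{-1}$ commute with countable sums. By Theorem~\ref{thpre} it extends the assignment of Theorem~\ref{main}. It fixes the $Y_v$, and therefore
\begin{equation}\label{EF}
\sigma(E_\Psi)=F_\Psi\in\E\cdot E_\Psi .
\end{equation}

\begin{prop}\label{Aser}
The ring $\hA$ is the set of $E$-series.
\end{prop}

\begin{proof}
By Proposition~\ref{fund}, $E_\Psi\in\A(\Gamma)\otimes\E$, so every $E$-series lies in $\hA$. For the converse, by Lemma~\ref{tri}(ii) it
suffices to show that a maximal term $[\omega]m$ of $g\in\hA$ is dominant. Write $g=\sum g_k$ with $g_k\in\A(\Gamma)\otimes\E$.
Only finitely many $g_k$ have a term of weight $\ge\omega+\varpi(m)$. The coefficient of $[\omega]$ in their sum is an element of
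$\A(\Gamma)$ of which $m$ is a maximal monomial. We conclude by Corollary~\ref{dom}.
\end{proof}

\begin{prop}\label{Kser}
The group $K_0(\Op)$ is the set of $F$-series.
\end{prop}

\begin{proof}
By \eqref{EF}, $M_\Psi$ has finitely many $\ell$-weights up to constants, all of the form $[\omega]m$ with $m\in\M$. The same then holds for
its simple constituents. By Proposition~\ref{finite} and Lemma~\ref{pos}, $M_\Psi$ belongs to $\Op$. So every $F$-series lies in
$K_0(\Op)$. Conversely, the maximal terms of an element of $K_0(\Op)$ are dominant by Lemmas~\ref{tri}(i) and~\ref{pos}, so
Lemma~\ref{tri}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{EF} and the last two propositions, $\sigma$ maps $\hA$ bijectively onto $K_0(\Op)$. In particular $K_0(\Op)$ is a
subring of $K_0(\cO)$. So all simple constituents of a tensor product of two objects of $\Op$ belong to $\Op$, and this category is
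monoidal. The restriction of $\sigma$ is the required isomorphism.
\end{proof}

\end{document}
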